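# Flat cotorsion modules over module-finite algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a ring that is finitely generated as a module over a central subring $R$. For noetherian $R$, the results of Enochs and of Kanda and Nakamura classify the flat cotorsion $A$-modules, as flat covers of certain products, by one cardinal for each prime ideal. We determine all $R$ for which this classification is true: it holds if and only if $R$ has Gabriel dimension and each prime ideal of $R$ is minimal over a finitely generated ideal. We also study the weaker classification by cotorsion envelopes and find its exact range for countable commutative rings. Examples show that Gabriel dimension alone is not enough, and that the result does not extend to finitely generated PI algebras.

## 1. Introduction

Over a ring $A$, the *cotorsion* modules of Enochs [Eno84] are the right modules $M$ for which $\operatorname{Ext}^1_A(-,M)$ vanishes on flat modules. Since the work of Bican, El Bashir, and Enochs [BEBE01], every module $Y$ is known to have a flat cover $F_A(Y)\to Y$ and a cotorsion envelope $Y\to C_A(Y)$. Apart from their first terms, the resulting resolutions consist of modules that are both flat and cotorsion. Complexes of such modules also give a model for the derived category [NT20]. It is therefore useful to have a list of them.

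Enochs [Eno84] gave the list for commutative noetherian rings, and Kanda and Nakamura [KN22] extended it to module-finite algebras over such rings. Let $A$ be a module-finite algebra over a commutative ring $R$. After replacing $R$ by its image, **we always assume that $R$ is a central subring of $A$**. For $P\in\operatorname{Spec}A$ and $\mathfrak p=P\cap R$, let $S_A(P)$ be the simple right module over the simple artinian ring $A_{\mathfrak p}/P_{\mathfrak p}$, and put $T_A(P):=F_A(S_A(P))$. When $R$ is noetherian, [KN22, Theorems 6.1 and 7.6] say that the flat cotorsion right $A$-modules are exactly the modules

$$
F_A\Big(\prod_{P}S_A(P)^{(B_P)}\Big)\cong\prod_{P}\big(T_A(P)^{(B_P)}\big)^\wedge_{P\cap R}\cong C_A\Big(\bigoplus_{P}T_A(P)^{(B_P)}\Big),\tag{1.1}
$$

and that the cardinalities of the sets $B_P$ are invariants.

Our purpose is to remove the noetherian hypothesis. The middle expression in (1.1) has to be abandoned. For instance, the completion of $\mathbb Z+x\mathbb Q[x]$ at the maximal ideal generated by a prime number is killed by $x$, so it is not flat. The outer expressions, however, always define flat cotorsion modules. To recover the cardinals from a module $M$, we let $\mu_P(M)$ be the multiplicity of $S_A(P)$ in the semisimple $A_{\mathfrak p}$-module

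$$
\Phi_{\mathfrak p}(M):=\operatorname{Im}\big(\operatorname{Hom}_R(R_{\mathfrak p},M)\to M\to M\otimes_A(A_{\mathfrak p}/\operatorname{rad}A_{\mathfrak p})\big),\tag{1.2}
$$

where the first map is evaluation at $1$.

We call $R$ *semi-noetherian* if every nonzero $R$-module has an associated prime, that is, contains a copy of $R/\mathfrak p$ for some prime $\mathfrak p$. These are the commutative rings with Gabriel dimension.

**Theorem 1.1** (Theorem 7.1). *Let $A$ be a module-finite algebra over a commutative ring $R\subseteq A$. The following are equivalent.*

1. *Every flat cotorsion right $A$-module is isomorphic to $F_A(\prod_P S_A(P)^{(B_P)})$ for some family of sets $\{B_P\}_{P\in\operatorname{Spec}A}$.*
2. *Condition (1) holds, and the module determines the cardinality of each $B_P$.*
3. *$R$ is semi-noetherian, and every prime ideal of $R$ is minimal over a finitely generated ideal.*

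*Under these conditions, every flat cotorsion right $A$-module $M$ satisfies*

$$
M\cong F_A\Big(\prod_P S_A(P)^{(\mu_P(M))}\Big)\cong C_A\Big(\bigoplus_P T_A(P)^{(\mu_P(M))}\Big).
$$

Noetherian rings satisfy (3), so in view of (1.1) this contains the theorem of Kanda and Nakamura. Condition (3) also holds for semiartinian rings, for arbitrary nilpotent extensions of noetherian rings, and for rings such as $\mathbb Z+x\mathbb Q[x]$ and $k+xk[x,y]$, where $k$ is a field. Such rings need not be coherent, and their cyclic modules may have infinite Goldie dimension.

**Corollary 1.2** (Corollary 7.2). *Under the conditions of Theorem 1.1, $P\mapsto T_A(P)$ is a bijection from $\operatorname{Spec}A$ to the isoclasses of indecomposable flat cotorsion right $A$-modules. If $R$ is coherent, those conditions hold if and only if $R$ is semi-noetherian.*

One may also ask for the last description in (1.1) alone:

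> **(E)** Every flat cotorsion right $A$-module is isomorphic to $C_A(\bigoplus_P T_A(P)^{(B_P)})$ for some sets $B_P$.

The analogous description of injective $R$-modules, as injective envelopes of direct sums of modules $R/\mathfrak p$, holds precisely when $R$ is semi-noetherian. For (E) there is a further obstruction. An *antichain* is a set of pairwise incomparable prime ideals. Consider the condition:

> **(D)** Every nonempty antichain $Z\subseteq\operatorname{Spec}R$ has a member $\mathfrak p$ for which there are a finitely generated ideal $I\subseteq\mathfrak p$ and an element $s\in R\setminus\mathfrak p$ such that $\mathfrak p$ is the only member of $Z$ containing $(I:s)$.

**Theorem 1.3** (Theorem 7.3). *Condition (E) implies that $R$ is semi-noetherian. If $R$ is semi-noetherian and satisfies (D), then (E) holds. If $R$ is countable and $A$ is flat over $R$, then (E) also implies (D).*

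We do not determine the exact range of the weaker statement (E) beyond this. Theorem 1.1 has no countability or flatness restriction.

Two examples show that the indecomposable injective modules do not control the flat cotorsion modules in general. A reduced semi-noetherian ring of Krull dimension two can have an indecomposable flat cotorsion module that comes from no prime ideal (Example 8.2). A finitely generated PI algebra can have countably many indecomposable injective modules and at least $2^{\aleph_0}$ indecomposable flat cotorsion modules (Example 8.3).

Several earlier works are close to ours. Herzog [Her93] matched indecomposable injective and flat cotorsion modules over a class of rings that includes the left noetherian ones. Positselski [Pos26] extended Enochs' theorem to contramodules over pro-noetherian commutative rings with a countable base of neighborhoods of zero. Guil Asensio and Herzog [GAH07] constructed indecomposable flat cotorsion modules over arbitrary rings and studied cotorsion envelopes of semilocal rings; Lemma 2.3 and Section 3 are close to their work. Gabriel dimension and isolation of prime ideals also appear in the study of derived categories by Balchin, Gómez, and Stevenson [BGS26].

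After the preliminaries of Section 2, we treat semilocal rings in Section 3. Section 4 splits off, over any $R$, the part of a flat cotorsion module that comes from prime ideals. Section 5 proves the sufficient conditions, with Koszul complexes in place of completion, and Section 6 proves the necessary ones. The main results are assembled in Section 7, and Section 8 contains the counterexamples.

## 2. Preliminaries

### 2.1. Covers, envelopes, and purity

In this subsection $\Lambda$ is any ring, and we write $F(Y)$ and $C(Y)$ for flat covers and cotorsion envelopes. We use the following standard facts freely; see [Xu96] and [BEBE01].

- Flat covers exist and are surjective with cotorsion kernel. Cotorsion envelopes exist and are injective with flat cokernel. Both commute with finite direct sums. In particular, $F(Y)$ is cotorsion if $Y$ is, and $C(L)$ is flat if $L$ is.
- We have $\operatorname{Ext}^i_\Lambda(G,Y)=0$ for $G$ flat, $Y$ cotorsion, and $i\ge1$.
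- A flat precover of $Y$ decomposes as $F(Y)\oplus K$, with $K$ mapping to zero. No nonzero direct summand of $F(Y)$ maps to zero in $Y$.
- A monomorphism between flat modules is pure if and only if its cokernel is flat. Maps to cotorsion modules extend along such pure monomorphisms. If $L$ is a pure submodule of a flat cotorsion module $M$, the inclusion extends to a split monomorphism $C(L)\to M$.

**Lemma 2.1.** *Let $L$ be flat, and let $L'$ be a pure submodule of $C(L)$ containing $L$. If $G$ is flat and $f\colon L'\to G$ restricts to a pure monomorphism on $L$, then $f$ is a pure monomorphism.*

*Proof.* Choose $r\colon G\to C(L)$ such that $rf$ is the inclusion on $L$, and extend $rf$ to an endomorphism $\theta$ of $C(L)$. Since $\theta$ fixes $L$, it is an automorphism. Thus $rf=\theta|_{L'}$ is a pure monomorphism, and so is $f$. ∎

**Remark 2.2.** Let $\Lambda\to\Gamma$ be a ring homomorphism. For a flat $\Lambda$-module $G$ and a $\Gamma$-module $Y$, we have $\operatorname{Ext}^i_\Lambda(G,Y)\cong\operatorname{Ext}^i_\Gamma(G\otimes_\Lambda\Gamma,Y)$. Hence cotorsion $\Gamma$-modules are cotorsion over $\Lambda$.

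Suppose that $\Gamma$ is a central localization of $\Lambda$. Then flat $\Gamma$-modules are flat over $\Lambda$, and $\Lambda$-linear maps between $\Gamma$-modules are $\Gamma$-linear. Hence flat covers and cotorsion envelopes over $\Gamma$ remain so over $\Lambda$.

For the next lemma, fix a flat right module $L$, left modules $X_j$, and nonzero elements $\xi_j\in L\otimes_\Lambda X_j$. Given a map $L\to G$, write $\xi_j^G$ for the image of $\xi_j$ in $G\otimes_\Lambda X_j$. We call $G$, together with this map, *admissible* if $G$ is flat and all $\xi_j^G$ are nonzero. A map $G\to G'$ from an admissible module is *admissible* if it makes $G'$ admissible.

The proof is the direct limit argument used to construct covers and envelopes [Xu96, §2.2]; compare also [GAH07].

**Lemma 2.3.** *There is an admissible cotorsion module $M$ such that every admissible map $M\to G$ is a pure monomorphism.*

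*Proof.* Let $W$ be the direct sum of a set of representatives of the finitely presented left modules. A map $g$ is a pure monomorphism if and only if $g\otimes W$ is injective. Note that $L$ is admissible, and that direct limits of admissible modules along admissible maps are admissible.

Given an admissible $G$, write $G\otimes W=\{w_\alpha\}_{\alpha<\lambda}$. Put $G_0=G$ and take direct limits at limit ordinals. Let $G_\alpha\to G_{\alpha+1}$ be an admissible map killing the image of $w_\alpha$ if there is one, and the identity otherwise. Put $G^*=G_\lambda$. By construction, an element of $G\otimes W$ whose image is killed by some admissible map out of $G^*$ is already zero in $G^*\otimes W$.

Let $L_\infty$ be the direct limit of $L\to L^*\to L^{**}\to\cdots$. Every admissible map out of $L_\infty$ is then a pure monomorphism. By Lemma 2.1, $M=C(L_\infty)$ has the required property. ∎

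### 2.2. Prime ideals and tops

From now on, unless stated otherwise, $A$ is module-finite over a central subring $R$. Let $\mathfrak p\in\operatorname{Spec}R$, with residue field $\kappa(\mathfrak p)$. A module is *$\mathfrak p$-local* if the elements of $R\setminus\mathfrak p$ act bijectively on it.

By Nakayama's lemma, $A\otimes_R\kappa(\mathfrak p)$ is a nonzero finite-dimensional algebra and $\mathfrak pA_{\mathfrak p}\subseteq\operatorname{rad}A_{\mathfrak p}$. Thus $A_{\mathfrak p}$ is semilocal. The primes $P$ with $P\cap R=\mathfrak p$ form a nonempty finite set, and the corresponding modules $S_A(P)$ are the distinct simple right $A_{\mathfrak p}$-modules; compare [KN22, §§2.3–2.4]. For a right $A$-module $M$, put

$$
\operatorname{top}_{\mathfrak p}M:=M\otimes_A(A_{\mathfrak p}/\operatorname{rad}A_{\mathfrak p}).
$$

The radical of $A\otimes_R\kappa(\mathfrak p)$ is nilpotent, so $\operatorname{top}_{\mathfrak p}M=0$ if and only if $M\otimes_R\kappa(\mathfrak p)=0$. We usually omit the subscript $A$ from $S_A$, $T_A$, $F_A$, and $C_A$.

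### 2.3. Semi-noetherian rings

For the relation between associated primes and Gabriel dimension, see [Năs73] and [GR74]. Our proofs use only the definition given in the introduction.

**Lemma 2.4.** *A semi-noetherian ring satisfies the ascending chain condition on prime ideals.*

*Proof.* Suppose that $\mathfrak p_1\subsetneq\mathfrak p_2\subsetneq\cdots$. Choose $a_n\in\mathfrak p_{n+1}\setminus\mathfrak p_n$, put $\pi_n=a_1\cdots a_n$, and let $J$ be generated by all $\pi_na_n$.

No $\pi_N$ belongs to $J$. Indeed, from $\pi_N=\sum_n r_n\pi_na_n$ we obtain

$$
a_i\cdots a_N-\sum_{n\ge i}r_n(a_i\cdots a_n)a_n\in\mathfrak p_i\qquad(1\le i\le N+1)
$$

by induction on $i$: cancel $a_i$ modulo $\mathfrak p_i$ and use $a_i\in\mathfrak p_{i+1}$. For $i=N+1$ this gives $1\in\mathfrak p_{N+2}$.

Choose an ideal $J'\supseteq J$ maximal among those containing no $\pi_n$. A submodule $R/\mathfrak p$ of $R/J'$, with $\mathfrak p$ prime, contains the class of some $\pi_n$. Hence $\mathfrak p=(J':\pi_n)$. This ideal contains $a_{n+1}^2$ but not $a_{n+1}$, a contradiction. ∎

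**Lemma 2.5.** *Let $R$ be semi-noetherian, let $A'$ be any $R$-algebra, and let $M$ be a nonzero flat right $A'$-module. Then $M\otimes_R\kappa(\mathfrak q)\neq0$ for some $\mathfrak q\in\operatorname{Spec}R$.*

*Proof.* Let $X$ be the quotient of $A'$ by the largest left ideal killed by the exact functor $M\otimes_{A'}-$. Then $X\ne0$, and this functor kills no nonzero submodule of $X$.

Choose $\mathfrak q$ maximal among the associated primes of the $R$-module $X$. Choose $x\in X$ with $\operatorname{Ann}_Rx=\mathfrak q$, and put $X'=A'x$. Each $t\in R\setminus\mathfrak q$ acts injectively on $X'$, since otherwise its kernel would have an associated prime containing $\mathfrak q+tR$. Hence

$$
0\neq M\otimes_{A'}X'\subseteq M\otimes_{A'}X'_{\mathfrak q}.
$$

The last module is a quotient of $M\otimes_R\kappa(\mathfrak q)$. ∎

## 3. Flat covers of semisimple modules

Let $\Lambda$ be a semilocal ring, and write $\overline M=M/M\operatorname{rad}\Lambda$ for the top of a right module $M$. We show that the flat cover of a semisimple module has that module as its top. In [KN22, §4] this is obtained from completion; here it follows from purity alone.

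Call a flat module $L$ *tight* if every map $f$ from $L$ to a flat module, with $\overline f$ injective, is a pure monomorphism. A tight module with zero top is zero.

**Lemma 3.1.** *Direct summands and cotorsion envelopes of tight modules are tight. A direct sum is tight if all its finite subsums are. Free modules are tight.*

*Proof.* For a direct summand, add the identity map of a complement. For a cotorsion envelope, use Lemma 2.1 and the injectivity of $\overline L\to\overline{C(L)}$. The second assertion holds because direct limits of pure monomorphisms are pure monomorphisms.

It remains to consider $f\colon\Lambda^n\to G$ with $G$ flat and $\overline f$ injective. By Lazard's theorem, $f$ is a direct limit of maps $f_i\colon\Lambda^n\to G_i$ with $G_i$ finitely generated free. Each $\overline{f_i}$ is injective and hence split. Lift a retraction to $r_i\colon G_i\to\Lambda^n$. Then $r_if_i$ is the identity modulo the radical, so it is invertible. Thus each $f_i$ splits, and $f$ is a pure monomorphism. ∎

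**Proposition 3.2.**

1. *If $L$ is free, then $\overline L\to\overline{C(L)}$ is bijective, and the resulting map $C(L)\to\overline L$ is a flat cover.*
2. *If $Y$ is semisimple, then $F(Y)$ is tight and cotorsion, and $\overline{F(Y)}\to Y$ is bijective.*

*Proof.* (1) Put $C=C(L)$ and write $\overline C=\overline L\oplus U$. Suppose that $U\ne0$. Choose $g\colon\Lambda\to C$ with $0\ne\overline g(1)\in U$. Choose an endomorphism $h$ of $\Lambda_\Lambda$ such that $\overline h$ is a projection onto $\operatorname{Ker}\overline g$. Consider

$$
\theta\colon C\oplus\Lambda\to C\oplus\Lambda,\qquad (c,\lambda)\mapsto(c+g(\lambda),h(\lambda)).
$$

Its restriction to the free module $L\oplus\Lambda$ is injective on tops, so this restriction is a pure monomorphism. By Lemma 2.1, so is $\theta$. But $\overline\theta$ kills $(-\overline g(z),z)$ for every $z$ in the nonzero module $\operatorname{Ker}\overline h$. This contradiction shows that $U=0$.

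Next let $u\colon G\to\overline L$ be a map from a flat module. To lift it to $C$, we may add a large free module to $G$, and so assume that $\overline G$ is free over $\overline\Lambda$. Lifting a basis gives a map $L'\to G$ from a free module that is bijective on tops, and therefore a pure monomorphism. Lift $u|_{L'}$ to $C$ and extend the lift to $G$. The extension lifts $u$, since maps $G\to\overline L$ are determined on $L'$.

Thus $C\to\overline L$ is a flat precover, and $C=F(\overline L)\oplus K$ with $K$ mapping to zero. Since $\overline C\to\overline L$ is bijective, $\overline K=0$. Since $K$ is tight, $K=0$.

(2) Choose $Y'$ and a free module $L$ with $Y\oplus Y'\cong\overline L$. The cover $F(Y)\to Y$ is a direct summand of the cover in (1). ∎

**Corollary 3.3.** *For a simple module $S$, the ring $\operatorname{End}_\Lambda F(S)$ is local. For every family of simple modules $S_i$,*

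$$
C\Big(\bigoplus_iF(S_i)\Big)\cong F\Big(\bigoplus_iS_i\Big).
$$

*Proof.* Let $f$ be an endomorphism of $F(S)$ with $\overline f\ne0$, and let $g$ lift the inverse of $\overline f$. Minimality of the cover makes $fg$ and $gf$ invertible. Hence the nonunits form the ideal $\{f\mid\overline f=0\}$.

Put $D=\bigoplus F(S_i)$ and $Y=\bigoplus S_i$. The module $D$ is tight by Lemma 3.1 and Proposition 3.2. A lift $D\to F(Y)$ of $D\to Y$ is bijective on tops, hence a pure monomorphism. Therefore $F(Y)=C(D)\oplus K$ with $\overline K=0$. Again $K$ is tight, so $K=0$. ∎

## 4. Multiplicities of flat cotorsion modules

No condition on $R$ is needed in this section. By Remark 2.2, the results of Section 3 for $\Lambda=A_{\mathfrak p}$ describe covers and envelopes over $A$.

Thus, for $\mathfrak p=P\cap R$, the module $T(P)$ is $\mathfrak p$-local and flat cotorsion, has a local endomorphism ring, and satisfies $\operatorname{top}_{\mathfrak p}T(P)=S(P)$. The modules $T(P)$ are pairwise nonisomorphic: $\mathfrak p$ is the set of elements of $R$ that do not act bijectively on $T(P)$, and the top then determines $P$. Moreover, $C(A_{\mathfrak p})$ is a finite direct sum of the modules $T(P)$ with $P\cap R=\mathfrak p$, each of which occurs, and

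$$
\operatorname{top}_{\mathfrak p}\big(C(A_{\mathfrak p})/A_{\mathfrak p}\big)=0.\tag{4.1}
$$

The composite in (1.2) is $A_{\mathfrak p}$-linear, so $\Phi_{\mathfrak p}$ is an additive functor to semisimple $A_{\mathfrak p}$-modules. It agrees with $\operatorname{top}_{\mathfrak p}$ on $\mathfrak p$-local modules. In particular,

$$
\mu_P\big(C(T(P)^{(B)})\big)=\mu_P\big(F(S(P)^{(B)})\big)=|B|.\tag{4.2}
$$

**Lemma 4.1.** *A flat cotorsion module $M$ has a direct summand isomorphic to $T(P)$ if and only if $\mu_P(M)\neq0$.*

*Proof.* The "only if" part follows from additivity. Conversely, choose a map $R_{\mathfrak p}\to M$ whose value at $1$ generates a copy of $S(P)$ in $\operatorname{top}_{\mathfrak p}M$. It induces an $A$-linear map $A_{\mathfrak p}\to M$, which extends to $C(A_{\mathfrak p})$. Restricting to a suitable summand gives $f\colon T(P)\to M$ with $\operatorname{top}_{\mathfrak p}f\ne0$.

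Choose a retraction $\operatorname{top}_{\mathfrak p}M\to S(P)$ of $\operatorname{top}_{\mathfrak p}f$. Lift the resulting map $M\to S(P)$ to $g\colon M\to T(P)$. Then $gf$ is an automorphism, by minimality of the cover. ∎

**Theorem 4.2.**

1. *For any sets $B_Q$, we have $\mu_P\big(C(\bigoplus_QT(Q)^{(B_Q)})\big)=|B_P|$.*
2. *Every flat cotorsion right $A$-module $M$ has a decomposition*
$$
M\cong C\Big(\bigoplus_PT(P)^{(\mu_P(M))}\Big)\oplus N
$$
*with $\mu_P(N)=0$ for all $P$.*

*Proof.* (1) Put $D=\bigoplus_{Q\ne P}T(Q)^{(B_Q)}$. By (4.2) and Lemma 4.1, it suffices to show that $T(P)$ is not a summand of $C(D)$. Suppose that it is, with inclusion $\iota$ and projection $\pi$.

Let $j\colon D_0\to C(D)$ be the inclusion of a sum of finitely many of the indecomposable summands of $D$. It is pure and $D_0$ is cotorsion, so it has a retraction $\rho$. The endomorphism $\pi j\rho\iota$ of $T(P)$ is a finite sum of maps factoring through modules $T(Q)$ with $Q\ne P$, so it is a nonunit. Hence $1-\pi j\rho\iota$ is invertible, and so is

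$$
1-\rho\iota\pi j=\rho(1-\iota\pi)j.
$$

Thus $1-\iota\pi$ is a split monomorphism on every $D_0$, and hence a pure monomorphism on $D$. By Lemma 2.1 it is injective on $C(D)$, which is absurd.

(2) By Zorn's lemma, choose a maximal set of submodules of $M$, each isomorphic to some $T(P)$, whose sum $D$ is direct and pure. Then $M=C(D)\oplus N$ with $D\subseteq C(D)$. By maximality, $N$ has no summand $T(P)$. Now apply Lemma 4.1 and (1). ∎

**Remark 4.3.** By Lemma 4.1 and Theorem 4.2, condition (E) holds if and only if every nonzero flat cotorsion module has a summand $T(P)$. In that case, the cardinals $\mu_P(M)$ determine a flat cotorsion module $M$ up to isomorphism.

## 5. Existence of indecomposable direct summands

We now give conditions under which the remainder $N$ in Theorem 4.2 vanishes. The main task is to lift elements of $\operatorname{top}_{\mathfrak p}M$ to maps $R_{\mathfrak p}\to M$.

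**Proposition 5.1.** *If $R$ is semi-noetherian and satisfies (D), then (E) holds.*

*Proof.* Let $M\neq0$ be flat cotorsion. By Lemmas 2.4 and 2.5, the set

$$
\Sigma=\{\mathfrak q\in\operatorname{Spec}R\mid M\otimes_R\kappa(\mathfrak q)\ne0\}
$$

is nonempty, and each member lies in a maximal member. Apply (D) to the antichain of maximal members. This gives $\mathfrak p$, $I=(a_1,\dots,a_r)$, and $s$. Put $J=(I:s)$. We show that $\Phi_{\mathfrak p}(M)=\operatorname{top}_{\mathfrak p}M$. This module is nonzero, so (E) will follow from Lemma 4.1 and Remark 4.3.

Let $t\in R\setminus\mathfrak p$. No member of $\Sigma$ contains $J+tR$. Lemma 2.5, applied over $A/(J+tR)A$, therefore gives $M=M(J+tR)$. If a left $A$-module $X$ is killed by $J$, then the kernel and cokernel of $t$ on $X$ are killed by $J+tR$, and hence by $M\otimes_A-$. Consequently,

$$
JX=0\quad\Longrightarrow\quad M\otimes_AX\text{ is }\mathfrak p\text{-local}.\tag{5.1}
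$$

Let $\mathcal Y$ be the class of $R$-modules $Y$ with $\operatorname{Ext}^n_R(R_{\mathfrak p},Y)=0$ for all $n\ge1$. It is closed under extensions and cokernels of monomorphisms. By Remark 2.2, it contains $M$ and all $\mathfrak p$-local modules. It also contains all modules killed by $s$, because $s$ is invertible in $R_{\mathfrak p}$.

Let $K$ be the Koszul complex of $A$ on the central elements $a_1,\dots,a_r$. Each $H_i=H_i(K)$ is killed by $I$, so $sH_i$ is killed by $J$. Flatness of $M$ gives exact sequences

$$
0\to M\otimes_AsH_i\to H_i(M\otimes_AK)\to M\otimes_A(H_i/sH_i)\to0.
$$

By (5.1), both ends belong to $\mathcal Y$. Thus all terms and all homology modules of $M\otimes_AK$ belong to $\mathcal Y$.

Write $\mathsf B_i\subseteq\mathsf Z_i$ for the boundaries and cycles of this complex. If $\mathsf B_i\in\mathcal Y$, then $\mathsf Z_i\in\mathcal Y$, and hence $\mathsf B_{i-1}\cong(M\otimes_AK_i)/\mathsf Z_i\in\mathcal Y$. Starting with $\mathsf B_r=0$, we obtain $MI=\mathsf B_0\in\mathcal Y$. Therefore

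$$
\operatorname{Hom}_R(R_{\mathfrak p},M)\to\operatorname{Hom}_R(R_{\mathfrak p},M/MI)
$$

is surjective.

By (5.1), the submodule $(M/MI)s\cong M\otimes_AsH_0$ is $\mathfrak p$-local. Each of its elements is thus the value at $1$ of a map $R_{\mathfrak p}\to M/MI$. This submodule maps onto $(M/MI)_{\mathfrak p}$, and hence onto $\operatorname{top}_{\mathfrak p}M$. So $\Phi_{\mathfrak p}(M)=\operatorname{top}_{\mathfrak p}M$. ∎

The next lemma is an algebraic version of the comparison of isolated points in [BGS26, §7]. We use the usual notation $V(I)$ and $D(s)$ for subsets of $\operatorname{Spec}R$.

**Lemma 5.2.** *Suppose that $R$ satisfies condition (3) of Theorem 1.1. For every nonempty $Z\subseteq\operatorname{Spec}R$, there is a finitely generated ideal contained in exactly one member of $Z$. In particular, (D) holds, with $s=1$.*

*Proof.* Call an ideal *small* if each of its finitely generated subideals lies in a member of $Z$. By Zorn's lemma, every small ideal lies in a maximal small ideal. Let $Y$ be the set of maximal small ideals.

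Each $\mathfrak q\in Y$ is prime. Indeed, suppose that $ab\in\mathfrak q$ and $a,b\notin\mathfrak q$. Then there is a finitely generated $I\subseteq\mathfrak q$, containing $ab$, such that neither $I+aR$ nor $I+bR$ lies in a member of $Z$. This contradicts the fact that $I$ does.

Consider the nonempty sets $Y'=Y\cap V(I)\cap D(s)$ with $I$ finitely generated. An associated prime of $R/\bigcap Y'$ has the form

$$
\Big(\bigcap Y':t\Big)=\bigcap\big(Y'\cap D(t)\big).
$$

So each such set has a subset of the same form whose intersection is prime. By Lemma 2.4, choose $Y'$ for which $\mathfrak p=\bigcap Y'$ is prime and maximal among the primes obtained in this way. If a member of $Y'$ contained some $a\notin\mathfrak p$, then $Y'\cap V(a)$ would yield a larger prime. Hence $Y'=\{\mathfrak p\}$.

The ideal $\mathfrak p+sR$ is not small. After enlarging $I$ inside $\mathfrak p$, we may therefore assume that $I+sR$ is not small, and also that $\mathfrak p$ is minimal over $I$. Then $Y\cap V(I)=\{\mathfrak p\}$. Some member of $Z$ contains $I$, because $\mathfrak p$ is small. Every such member lies in a member of $Y\cap V(I)$, and hence equals $\mathfrak p$. ∎

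A product $\prod_QS(Q)^{(B_Q)}$ is cotorsion, since each factor is a module over a semisimple ring and Remark 2.2 applies. So its flat cover is flat cotorsion.

**Proposition 5.3.** *If $\mathfrak p=P\cap R$ is minimal over a finitely generated ideal, then*

$$
\mu_P\Big(F\Big(\prod_QS(Q)^{(B_Q)}\Big)\Big)=|B_P|.
$$

*Proof.* Let $\mathfrak p$ be minimal over $I=(a_1,\dots,a_r)$. Write the product as

$$
S(P)^{(B_P)}\oplus Y_0\oplus Y_1\oplus\dots\oplus Y_r.
$$

Here $Y_0$ collects the factors with $Q\ne P$ and $I\subseteq Q$. For $i\geq1$, $Y_i$ collects those for which $a_i$ is the first generator outside $Q$.

For $i\ge1$, the element $a_i\in\mathfrak p$ acts bijectively on $Y_i$, and hence on $F(Y_i)$ by Remark 2.2. Thus $\mu_P(F(Y_i))=0$.

Next, $\operatorname{Hom}_A(T(P),Y_0)=0$. For a factor with $Q\cap R=\mathfrak p$, this follows from $\operatorname{top}_{\mathfrak p}T(P)=S(P)$. For any other factor, $Q\cap R\not\subseteq\mathfrak p$, so some element of $R$ kills the factor and acts bijectively on $T(P)$. Hence $T(P)$ is not a summand of $F(Y_0)$. The assertion now follows from Lemma 4.1 and (4.2). ∎

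## 6. Conditions forced on the base ring

In this section we derive the necessary conditions. We first turn (E) into a statement about arbitrary flat modules, using the terminology of Lemma 2.3.

**Lemma 6.1.** *Assume (E). Let $L$ be flat, and let $0\ne\xi_j\in L\otimes_AX_j$ be a nonempty family. There are a prime $\mathfrak p$ of $R$, an admissible module $M$, and an exact sequence of flat modules*

$$
0\to A_{\mathfrak p}\to M\to G\to0
$$

*with the following property. For every finitely generated ideal $I\subseteq\mathfrak p$, some index $j$ satisfies $\xi_j^G=0$ and $I\xi_j^M=0$.*

Note that whenever $\xi_j^G=0$, the element $\xi_j^M$ is a nonzero element of the submodule $(X_j)_{\mathfrak p}$ of $M\otimes_AX_j$.

*Proof.* Take $M_0\ne0$ from Lemma 2.3. By (E), we have $M_0=T(P)\oplus M'$ for some $P$. Put $\mathfrak p=P\cap R$. Then $M_0$ is a summand of $M=C(A_{\mathfrak p})\oplus M'$, so $M$ is admissible. Put $G=M/A_{\mathfrak p}$.

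For $I=(a_1,\dots,a_r)\subseteq\mathfrak p$, consider

$$
M_0\to G\oplus M^r,\qquad m\mapsto(m+A_{\mathfrak p},\,ma_1,\dots,ma_r).
$$

By (4.1), the map induced on tops kills $\operatorname{top}_{\mathfrak p}T(P)$. So this map is not a pure monomorphism, and hence it is not admissible. ∎

**Proposition 6.2.** *If (E) holds, then $R$ is semi-noetherian.*

*Proof.* It suffices to show that each nonzero left $A$-module $X$ has an associated prime over $R$. Indeed, let $E$ be the injective envelope of a nonzero $R$-module $U$. Since $R\subseteq A$, the module $\operatorname{Hom}_R(A,E)$ is nonzero. It embeds in a finite power of $E$, so its associated primes are associated to $U$.

*Step 1: some nonzero element of $X$ has a radical annihilator in $R$.* Otherwise there are nonzero elements $x_0,x_1,\dots$ of $X$ and elements $a_n\in R$ with

$$
x_n=a_nx_{n-1},\qquad a_nx_n=0\qquad(n\ge1).
$$

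Let $X'$ be the quotient of $X$ by a submodule maximal among those containing no $x_n$. Every nonzero submodule of $X'$ contains some $x_n$.

Following Bass [Bas60], let $L$ be the direct limit of the free modules $e_nA$ under $e_{n-1}\mapsto e_na_n$. The element $\xi=e_0\otimes x_0=e_n\otimes x_n$ of $L\otimes_AX'$ is nonzero. Lemma 6.1, applied to $\xi$ alone, gives a prime $\mathfrak p$ such that $\xi^M$ is a nonzero element of $X'_{\mathfrak p}$ killed by $\mathfrak p$.

An element of $R$ that does not act injectively on $X'$ kills some $x_n$. It therefore kills $\xi^M$ and lies in $\mathfrak p$. In particular, all $a_n$ lie in $\mathfrak p$, and $X'$ embeds in $X'_{\mathfrak p}$. The submodule of $X'$ killed by $\mathfrak p$ is thus nonzero, so it contains some $x_n$. This gives $x_{n+1}=0$ in $X'$, a contradiction.

*Step 2: for every proper radical ideal $J$, the module $R/J$ has an associated prime.* Suppose not. Starting with $y_\varnothing=1\in R/J$, we can then choose, for each finite binary word $\sigma$, elements $c_{\sigma0},c_{\sigma1}\in R$ with

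$$
y_{\sigma i}:=c_{\sigma i}y_\sigma\ne0\quad(i=0,1),\qquad c_{\sigma0}c_{\sigma1}y_\sigma=0.
$$

For $\beta\in\{0,1\}^{\mathbb N}$, let $R_\beta$ be the direct limit of the rings $(R/J)[1/y_\sigma]$ over the initial segments $\sigma$ of $\beta$. It is nonzero because $R/J$ is reduced. Hence $X_\beta=A\otimes_RR_\beta$ is nonzero, since all fibers of $A$ are.

Apply Lemma 6.1 to $L=A$ and $\xi_\beta=1\in X_\beta$. The set $W=\{\beta\mid\xi_\beta^G=0\}$ is nonempty. It is open in $\{0,1\}^{\mathbb N}$, because an element that vanishes in a direct limit vanishes at a finite stage. So the longest common initial segment $\sigma$ of its members is finite.

Some $\beta\in W$ extends $\sigma0$. For this $\beta$ we have $c_{\sigma1}X_\beta=0$ and $(X_\beta)_{\mathfrak p}\ne0$, so $c_{\sigma1}\in\mathfrak p$. By symmetry, $c_{\sigma0}\in\mathfrak p$. Lemma 6.1 now gives $\beta\in W$ such that both elements kill $\xi_\beta^M\ne0$. But $\beta$ extends $\sigma$, so one of them acts bijectively on $X_\beta$. This contradiction proves Step 2, and the two steps prove the proposition. ∎

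**Proposition 6.3.** *If condition (1) of Theorem 1.1 holds, then every prime $\mathfrak p$ of $R$ is minimal over a finitely generated ideal.*

*Proof.* The module $N=C(\bigoplus_{Q\cap R\subsetneq\mathfrak p}T(Q))$ is $\mathfrak p$-local by Remark 2.2. Theorem 4.2 gives $\operatorname{top}_{\mathfrak p}N=\Phi_{\mathfrak p}(N)=0$, so $N=N\mathfrak p$.

Write $N\cong F(Y)$ with $Y=\prod_QS(Q)^{(B_Q)}$. Then $Y=Y\mathfrak p$. Choose $y\in Y$ whose $Q$-component is nonzero whenever $B_Q\neq\varnothing$. We have $y\in YI$ for some $I=(a_1,\dots,a_r)\subseteq\mathfrak p$. Thus no $Q$ with $B_Q\ne\varnothing$ contains $I$.

As in Proposition 5.3, we get $Y=Y_1\oplus\dots\oplus Y_r$, with $a_i$ acting bijectively on $F(Y_i)$. Hence $N=NI$. For every $Q$ with $Q\cap R\subsetneq\mathfrak p$, the module $S(Q)$ is a quotient of $N$, so $I\not\subseteq Q$. Since $\operatorname{Spec}A\to\operatorname{Spec}R$ is surjective, $\mathfrak p$ is minimal over $I$. ∎

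**Proposition 6.4.** *If $R$ is countable, $A$ is flat over $R$, and (E) holds, then (D) holds.*

*Proof.* Suppose that an antichain $Z$ violates (D).

Fix $\mathfrak p\in Z$, and write $\mathfrak p=\{p_0,p_1,\dots\}$ and $R\setminus\mathfrak p=\{u_0,u_1,\dots\}$. We choose $t_n\notin\mathfrak p$, $b_n\in\mathfrak p$, and $\mathfrak q_n\in Z\setminus\{\mathfrak p\}$ recursively. Given the earlier choices, put $s_n=t_0\cdots t_{n-1}$ and $I_n=(p_i,b_i\mid i<n)$. The failure of (D) and incomparability allow us to choose

$$
\mathfrak q_n\supseteq(I_n:s_n),\qquad b_n\in\mathfrak p\setminus\mathfrak q_n,\qquad t_n\in u_n(\mathfrak q_n\setminus\mathfrak p).
$$

The ideals $I_n$ have union $\mathfrak p$, and every element outside $\mathfrak p$ divides some $s_n$.

Label the finite sequences $v$ of natural numbers by primes $\mathfrak p_v\in Z$ as follows. Choose $\mathfrak p_\varnothing$ arbitrarily, and let $\mathfrak p_{vn}$ be the prime $\mathfrak q_n$ chosen for $\mathfrak p_v$. Denote the other data for $\mathfrak p_v$ by $t_{v,n}$, $b_{v,n}$, $s_{v,n}$, and $I_{v,n}$. Let $L$ be the right $A$-module with generators $e_{v,n}$ and relations

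$$
e_{v,n}=e_{v,n+1}t_{v,n}+e_{vn,0}\,b_{v,n}.\tag{6.1}
$$

The pairs $(v,n)$ form a binary tree, in which the children of $(v,n)$ are $(v,n+1)$ and $(vn,0)$. The module $L$ is the direct limit of the free modules on the levels of this tree, so it is flat. Put $e_v=e_{v,0}$. Then

$$
e_v\equiv e_{v,n}s_{v,n}\pmod{LI_{v,n}}.\tag{6.2}
$$

We have $e_v\notin L\mathfrak p_v$. To see this, define $L\to A\otimes_R\kappa(\mathfrak p_v)$ by sending $e_{v,n}$ to $1/s_{v,n}$ for all $n$. Send the generators off the branch through these nodes to zero, and use (6.1) to define the values at the earlier nodes of the branch.

Apply Lemma 6.1 to the classes $\xi_v$ of $e_v$ in $L\otimes_A(A/\mathfrak p_vA)$, and call the resulting prime $\mathfrak r$. The set $W=\{v\mid\xi_v^G=0\}$ is nonempty. Note that $G$ is flat over $R$.

*If $v\in W$, then $\mathfrak r=\mathfrak p_v$.* The element $\xi_v^M$ is nonzero in $U=A_{\mathfrak r}/\mathfrak p_vA_{\mathfrak r}$, so $\mathfrak p_v\subseteq\mathfrak r$. The module $U$ is finitely generated and flat, hence free, over the local domain $D=R_{\mathfrak r}/\mathfrak p_vR_{\mathfrak r}$. By (6.2), $\xi_v^M$ is divisible by every $s_{v,n}$ in $M/M\mathfrak p_v$. The same holds in $U$, because $G/G\mathfrak p_v$ is torsion-free over $R/\mathfrak p_v$. A nonzero coordinate of $\xi_v^M$ is therefore divisible by all nonzero elements of $D$. This forces $D$ to be a field, as claimed.

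*If $v\in W$, then $vn\in W$ for large $n$.* Work in $G$. For large $n$ we have $e_v\in GI_{v,n}$. By (6.2) and flatness,

$$
e_{v,n}\in G(I_{v,n}:s_{v,n})\subseteq G\mathfrak p_{vn}.
$$

Since $t_{v,n}\in\mathfrak p_{vn}$, relation (6.1) gives $e_{vn}b_{v,n}\in G\mathfrak p_{vn}$. As $b_{v,n}\notin\mathfrak p_{vn}$, flatness gives $e_{vn}\in G\mathfrak p_{vn}$.

These two assertions contradict $\mathfrak p_{vn}\ne\mathfrak p_v$. ∎

## 7. The structure theorem and its range

We can now prove the results stated in the introduction.

**Theorem 7.1.** *Conditions (1), (2), and (3) of Theorem 1.1 are equivalent. They imply (E), and every flat cotorsion right $A$-module $M$ then satisfies*

$$
M\cong F\Big(\prod_PS(P)^{(\mu_P(M))}\Big)\cong C\Big(\bigoplus_PT(P)^{(\mu_P(M))}\Big).
$$

*Proof.* Clearly (2) implies (1).

Assume (1). If $B_P\ne\varnothing$, then $T(P)$ is a summand of $F(\prod_QS(Q)^{(B_Q)})$. So (E) holds by Remark 4.3, and Propositions 6.2 and 6.3 give (3).

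Assume (3). Lemma 5.2 and Proposition 5.1 give (E), so a flat cotorsion module is determined by its multiplicities $\mu_P$. By Proposition 5.3 and Theorem 4.2(1), both

$$
F\Big(\prod_QS(Q)^{(B_Q)}\Big)\quad\text{and}\quad C\Big(\bigoplus_QT(Q)^{(B_Q)}\Big)
$$

have multiplicity $|B_P|$ at every $P$. This proves (2) and the isomorphisms. ∎

**Corollary 7.2.** *Under the conditions of Theorem 1.1, the modules $T(P)$ represent, without repetition, all isoclasses of indecomposable flat cotorsion right $A$-modules. For coherent $R$, those conditions hold if and only if $R$ is semi-noetherian.*

*Proof.* The first assertion follows from Remark 4.3 and the opening of Section 4.

Let $R$ be coherent and semi-noetherian, and let $\mathfrak p$ be prime. Then $R_{\mathfrak p}$ has the same two properties. By coherence, the associated primes of its finitely presented modules are finitely generated. By Lemma 2.4, we may thus choose $\mathfrak q$ maximal among its finitely generated primes. If there were $a\in\mathfrak pR_{\mathfrak p}\setminus\mathfrak q$, an associated prime of $R_{\mathfrak p}/(\mathfrak q+aR_{\mathfrak p})$ would be a larger one. Hence $\mathfrak pR_{\mathfrak p}$ is finitely generated, and $\mathfrak p$ is minimal over a finitely generated ideal. ∎

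**Theorem 7.3.** *Condition (E) implies that $R$ is semi-noetherian, and it holds whenever $R$ is semi-noetherian and satisfies (D). If $R$ is countable and $A$ is flat over $R$, then (E) is equivalent to the conjunction of these two conditions.*

*Proof.* Combine Propositions 5.1, 6.2, and 6.4. ∎

**Example 7.4.** Condition (3) of Theorem 1.1 holds for noetherian rings. It also holds for semiartinian rings, whose primes are all minimal. It passes from $R/\mathfrak n$ to $R$ when $\mathfrak n$ is nilpotent, since every nonzero module has a nonzero submodule killed by $\mathfrak n$.

If $R/aR$ and $R[1/a]$ satisfy (3), then so does $R$. Indeed, a module either has a nonzero element killed by $a$ or embeds in its localization at $a$. The condition on primes can be checked separately on $V(a)$ and $D(a)$.

This applies, with $a=x$, to $R=\mathbb Z+x\mathbb Q[x]$ and to $R=k+xk[x,y]$. In both cases $R[1/x]$ is noetherian. The ring $R/xR$ is a square-zero extension of $\mathbb Z$ by $\mathbb Q/\mathbb Z$ in the first case, and of $k$ by an infinite-dimensional vector space in the second.

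## 8. Rings for which the classification fails

Let $k$ be a field. For $d\ge1$, let $R_d$ be the quotient of $k[x_1,x_2,\dots]$ by all products of $d+1$ distinct variables. This reduced ring is semi-noetherian. Indeed, given a nonzero element $z$ of a module, choose a product $m$ of as many distinct variables as possible with $mz\ne0$. The remaining variables kill $mz$, so $R_d\,mz$ is a module over a noetherian quotient of $R_d$.

Write $\mathfrak p_v$ for the prime ideal $(x_l\mid l\ne v)$.

**Example 8.1.** *For $A=R=R_1$, condition (E) holds, but the conditions of Theorem 1.1 fail.* A localization of this ring is studied in [BGS26, §3].

The maximal ideal $\mathfrak m=(x_1,x_2,\dots)$ is not minimal over a finitely generated ideal, since each of its finitely generated subideals lies in some $\mathfrak p_v$.

Any other prime has the form $\mathfrak p=\mathfrak p_v+fR$, with $f\in k[x_v]$ and $x_v\notin\mathfrak p$. Then $(fR:x_v)=\mathfrak p$. This verifies (D) for every nonempty antichain other than $\{\mathfrak m\}$, for which it is trivial.

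**Example 8.2.** *The ring $R=R_2$ has an indecomposable flat cotorsion module that is isomorphic to no $T(\mathfrak r)$.* We use a variant of the construction in Proposition 6.4.

Let $L$ have generators $e_{v,n}$ for $1\le v\le n$ and relations

$$
e_{v,n}=x_ve_{v,n+1}+x_{n+1}e_{n+1,n+1}.
$$

It is a direct limit of the free modules $R^n$, so it is flat. Put $e_v=e_{v,v}$. We have $e_v\notin\mathfrak p_vL$: on the levels $n\ge v$, define a map to $\kappa(\mathfrak p_v)=k(x_v)$ by sending $e_{v,n}$ to $x_v^{v-n}$ and the other generators to zero.

Let $L\to G$ be a map to a flat module. We claim that

$$
e_v\in\mathfrak p_vG\quad\Longrightarrow\quad e_w\in\mathfrak p_wG\ \text{ for all large }w.\tag{8.1}
$$

For large $w$ we have $e_v\in\mathfrak qG$, where $\mathfrak q$ is the prime $(x_l\mid l\ne v,w)$. Since $e_v\equiv x_v^{w-1-v}e_{v,w-1}$ modulo $\mathfrak qG$, flatness gives $e_{v,w-1}\in\mathfrak qG$. Hence $x_we_w\in\mathfrak p_wG$, and flatness gives (8.1).

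Apply Lemma 2.3 to the classes of the $e_v$ in $L/\mathfrak p_vL$, obtaining $M$. If $M$ were a direct sum of two nonzero modules, neither projection would be admissible. By (8.1), we would get $e_w\in\mathfrak p_wM$ for large $w$. So $M$ is indecomposable.

Suppose that $M\cong T(\mathfrak r)\cong C(R_{\mathfrak r})$. The map $M\to G=M/R_{\mathfrak r}$ is not admissible, so $e_v\in\mathfrak p_vG$ for all large $v$. For such $v$, as in Proposition 6.4, the class of $e_v$ is a nonzero element of $R_{\mathfrak r}/\mathfrak p_vR_{\mathfrak r}$ divisible by all powers of $x_v$. This ring is a localization of $k[x_v]$, so $\mathfrak p_v\subseteq\mathfrak r$ and $x_v\notin\mathfrak r$. This cannot hold for two different indices $v$.

**Example 8.3.** Let $k$ be countable, and let $A=k\langle x,y\rangle/(y)^2$. Then $A=k[x]\oplus N$, where $N=(y)\cong k[x]\otimes_kk[x]$ has square zero. Thus $A$ is a finitely generated PI algebra. Its primes correspond to those of $k[x]$ and are finitely generated as ideals. Its indecomposable injective modules are the injective envelopes of those of $k[x]$, so there are countably many. We show that *$A$ has at least $2^{\aleph_0}$ indecomposable flat cotorsion right modules.*

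For a flat right module $G$, put $G_0=G/GN$, so that $GN\cong G_0\otimes_{k[x]}N$. A map $f$ between flat modules is a pure monomorphism if $f_0$ is a split monomorphism, and is an isomorphism if $f_0$ is. To see this, tensor $f$ with the sequences $0\to NX\to X\to X/NX\to0$, for left modules $X$.

Put $K=k(x)$. Choose nonconstant $t_n\in k[x]$ such that every nonzero polynomial divides some $s_n=t_0\cdots t_{n-1}$. For $\varepsilon\in\{0,1\}^{\mathbb N}$, let $L_\varepsilon$ be the flat module with generators $e_n$ and relations

$$
e_n=e_{n+1}(t_n+\varepsilon_ny).
$$

Identify $(L_\varepsilon)_0$ with $K$ by $e_n\mapsto1/s_n$. A nonzero map from $K$ to a torsion-free $k[x]$-module is a split monomorphism. Hence a map $f$ from $L_\varepsilon$ to a flat module is a pure monomorphism whenever $f_0\ne0$. Given a decomposition of $C(L_\varepsilon)$ into two summands, one of the projections is therefore injective, by Lemma 2.1. So $C(L_\varepsilon)$ is indecomposable.

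Fix $\delta$, and suppose that $C(L_\varepsilon)$ is isomorphic to $C=C(L_\delta)$. Regard both $L_\varepsilon$ and $L_\delta$ as submodules of $C$. By Lemma 2.1, the map $L_\varepsilon\to C/L_\delta$ is not a pure monomorphism. Hence $L_\varepsilon\subseteq L_\delta+CN$.

A retraction $C_0\to(L_\delta)_0$ induces a retraction $CN\to L_\delta N=L_\delta\cap CN$, and thus a retraction $L_\delta+CN\to L_\delta$. Its restriction $f\colon L_\varepsilon\to L_\delta$ has $f_0\ne0$, because $L_\varepsilon\not\subseteq CN$. So $f_0$ is multiplication by some $\lambda\in K^\times$, and $f$ is an isomorphism.

If $\varepsilon$ and $\varepsilon'$ yield the same $\lambda$, there is an isomorphism $L_\varepsilon\to L_{\varepsilon'}$ inducing the identity of $K$. Write it as $e_n\mapsto e'_n+z_n$, where

$$
z_n\in L_{\varepsilon'}N\cong K\otimes_kk[x]=K[X]
$$

and $x$ acts on the right as $X$. The relations give

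$$
z_n=z_{n+1}t_n(X)+\frac{\varepsilon_n-\varepsilon'_n}{s_{n+1}}.
$$

If $z_n\ne0$, comparison of degrees in $X$ gives $\deg z_0\ge n$. Hence $z_n=0$ and $\varepsilon_n=\varepsilon'_n$ for all large $n$. Since $K$ is countable, each isoclass contains $C(L_\varepsilon)$ for only countably many $\varepsilon$. This proves the assertion.
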